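\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathbb{CN}}
\newcommand{\bb}{\bar\beta}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bI}{{\bf I}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{Eavesdropper Capacity and Secrecy Capacity in Multi-Cell Massive MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multi-cell massive multiple-input multiple-output (MIMO) downlink of Zhu, Schober, and Bhargava, in which artificial noise (AN) protects a user from a passive multi-antenna eavesdropper. Their secrecy rates rest on an asymptotic bound for the eavesdropper's capacity that was derived by an approximation and covers only part of the parameter range. We replace it by two-sided bounds that hold for all numbers of antennas, and we complement the resulting rates with a converse. Our results show that (1) for every linear precoder and every AN covariance, the eavesdropper's ergodic capacity lies between the values of the large-system formula for one antenna fewer and one antenna more, (2) the earlier bound is true, but is not asymptotically tight when the path-losses differ, (3) in the large-system limit with fast fading, Gaussian null-space AN with time sharing achieves the user's ergodic secrecy capacity, for both perfect training and pilot contamination, and (4) with perfect training and $M$ cells, the supremum of the tolerable ratio of eavesdropper antennas to base station antennas is $2-1/M$, whereas the earlier analysis never exceeds $4/3$.
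\end{abstract}

\section{Introduction}
Physical layer security exploits differences between the channels of the intended receiver and an eavesdropper \cite{wyner,ck}. A multi-antenna transmitter that does not know the eavesdropper's channel can create such a difference by emitting artificial noise (AN) \cite{negi}. Achievable rates of this scheme have been studied extensively, e.g., in \cite{zhou,liu}. Zhu, Schober, and Bhargava \cite{zhu} applied it to multi-cell massive MIMO. Their main tool, \cite[Theorem 2]{zhu}, is a closed-form bound on the eavesdropper's ergodic capacity as the number of base station (BS) antennas grows. It is obtained by approximating a weighted sum of Wishart matrices by a single one, and the authors point out that they have not proved it to be a bound. The same bound is used in \cite{zhu2}, and asymptotic bounds of the same form appear in \cite{zhu3,yang}.

Two questions remain. The first is how much the eavesdropper really learns. If the data beam is orthogonal to the AN, the distribution of the eavesdropper's signal-to-interference-plus-noise ratio (SINR) is given in \cite{gao}, and its large-system limit follows from \cite{tse}. However, the former is unwieldy, the latter gives no guarantee at a finite size, and orthogonality fails for many precoders. The second question is whether another code could do better than Gaussian AN. For fast fading without the eavesdropper's channel at the transmitter, Khisti and Wornell \cite{khisti} gave upper and lower bounds on the secrecy capacity, and Lin et al.\ \cite{lin} optimized over Gaussian AN. The capacity results in \cite{linlin,leroy} assume that the transmitter has only statistical knowledge of both channels and that the channels are ordered, in which case AN is not needed. To our knowledge, no matching converse was available for the setting of \cite{zhu}, even with one cell and one user.

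In this paper, we answer the first question for all system sizes (Theorem 1) and the second in the large-system limit (Theorem 3). For the first, we read the formula of \cite{gao} as the law of an order statistic and bound its mean by a quantile. Comparisons of this kind for medians, up to constant factors, were obtained in \cite{litvak}. Our proof uses the inclusion probabilities of rejective sampling \cite{hajek}. For the second, we show that the isotropy of the eavesdropper's channel makes any masking signal look Gaussian after linear filtering. A perturbation argument in the spirit of \cite{pw} then reduces the problem to the scalar Gaussian wiretap channel \cite{lych}. The optimal scheme may transmit in bursts, an idea used for single-antenna channels in \cite{li}.

\textit{Notations:} The superscript $H$ denotes the conjugate transpose, $[x]^+=\max\{x,0\}$, and $\CN$ is the circularly symmetric complex Gaussian law. A matrix is called standard if its entries are independent and identically distributed (i.i.d.) $\CN(0,1)$. We write $x^T$ for a sequence $(x_1,\ldots,x_T)$, and use $1/0=\infty$ and $1/\infty=0$.

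\section{System Model}
In this section, we recall the model of \cite{zhu}, with the local cell labeled $1$.

\subsection{System and Channel Models}
Each of $M$ cells has a BS with $N_t$ antennas and $K<N_t$ single-antenna mobile terminals (MTs). An eavesdropper with $N_e$ antennas targets MT $k$ of cell $1$, called ``the MT'' below. Let
\[
L=N_t-K,\quad \alpha=N_e/N_t,\quad \beta=K/N_t,\quad \bb=1-\beta,\quad \theta=N_e/L .
\]
Unless stated otherwise, limits $N_t\to\infty$ keep $\alpha$ and $\beta$ fixed.

The channels from BS $m$ to the MT and to the eavesdropper are $\sqrt{l_m}\,\bh_m$ and $\sqrt{\ell_m}\,\bH_m$, where all small-scale fading vectors and matrices are independent and standard. We take $l_1=1$ and $l_m=\rho\in(0,1]$ for $m>1$. The MT has unit noise variance. The eavesdropper has path-losses $\ell_1=1$, $\ell_m\ge0$, and noise variance $\sigma^2\ge0$. The \emph{simplified model} of \cite{zhu} is the case $\ell_m=l_m$, $\sigma=0$. With $P$ the power of each BS, put
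\[
a=1+(M-1)\rho,\qquad b=(M-1)\rho+1/P,\qquad c=1+(M-1)\rho^2 .
\]

\subsection{Downlink Transmission and AN Shaping}
BS $m$ sends $\sqrt p\sum_{j}\bw_{mj}s_{mj}+\sqrt q\,\bV_m\bz_m$. Here, the data $s_{mj}$ and the AN $\bz_m\in\mathbb C^L$ are standard, and $\bw_{mj}$ is the unit-norm matched filter for the estimated channel of MT $j$ in cell $m$. For a power split $\phi\in(0,1)$, let
\[
p=\phi P/K,\quad q=(1-\phi)P/L,\quad \eta=q/p,\quad S_0=N_tp,\quad Q_0=Lq .
\]
In the $\mathcal N$-method, the columns of $\bV_m$ are an orthonormal basis of the null space of the $K$ estimated channels. In the $\mathcal R$-method, they are independent and uniform on the unit sphere. As in \cite{zhu}, the eavesdropper knows all channels and precoders and removes the data of all other MTs.

\subsection{Uplink Training}
With perfect training, each BS knows the channels of its own MTs, and $\bh_m$ is independent of the precoders of BS $m$ for $m>1$. In this case we set $\lambda=1$ and $\lambda'=0$.

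With pilot contamination, all cells reuse the same pilots of power $p_\tau$ and length $\tau$, and we set $\lambda=p_\tau\tau/(1+p_\tau\tau a)$ and $\lambda'=(c-1)\lambda$. Minimum mean-square error estimation gives $\bh_m=\hat\bh_m+{\bf e}_m$. The part $\hat\bh_m\sim\CN({\bf 0},l_m\lambda\bI)$ is a positive multiple of $\bw_{mk}^H$, and ${\bf e}_m\sim\CN({\bf 0},(1-l_m\lambda)\bI)$ is independent of all estimates.

\section{Ergodic Capacity of the Eavesdropper}
In this section, we first bound the eavesdropper's capacity for arbitrary precoders. We then specialize the result to the two AN designs.

\subsection{Bounds for Arbitrary Precoders}
Let $\bH\in\mathbb C^{N_e\times N}$ be standard, and fix an $N\times N$ matrix $\bS\succeq0$ and a vector $\bw\neq{\bf 0}$. Define
\begin{equation}\label{gamma}
\gamma=\sup_{\bff:\,\bff^H\bH\bw\ne0}\frac{|\bff^H\bH\bw|^2}{\bff^H(\bH\bS\bH^H+\sigma^2\bI)\bff},\qquad C^{\rm eve}=\E[\log_2(1+\gamma)] .
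\end{equation}
Given the precoders, this is the eavesdropper's capacity in Section II if $\bH=[\bH_1,\ldots,\bH_M]$, $\bS$ is block diagonal with blocks $q\ell_m\bV_m\bV_m^H$, and $\bw$ is $\sqrt p\,\bw_{1k}$ padded with zeros. Other linear precoders, transmit-side correlation, and Gaussian transmitter distortion only change $\bS$ and $\bw$. Let
\[
D(x)=\sigma^2x+\tr\big[x\bS(\bI+x\bS)^{-1}\big],\qquad \Psi(x)=x\,\bw^H(\bI+x\bS)^{-1}\bw ,
\]
and let $x_n=\sup\{x\ge0:D(x)\le n\}$. Thus, $x_n$ is the root of the Tse--Hanly equation $D(x)=n$, or $\infty$ if there is none. We define $\Psi(\infty)$ as a limit.

\textit{Theorem 1:} For all $N$, $N_e$, $\bS$, $\bw$, and $\sigma$, we have $\E[\gamma]\le\Psi(x_{N_e+1})$ and $\E[1/\gamma]\le1/\Psi(x_{N_e-1})$. Consequently,
\begin{equation}\label{sandwich}
\log_2\big(1+\Psi(x_{N_e-1})\big)\le C^{\rm eve}\le\log_2\big(1+\Psi(x_{N_e+1})\big).
\end{equation}
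If $\bS\bw={\bf 0}$, then $\Psi(x)=\|\bw\|^2x$, and $x_{N_e+1}$ can be replaced by $x_{N_e}$ in both upper bounds.
\begin{proof}
See Appendix A.
\end{proof}

\textit{Remark 1:} If $\bS\bw={\bf 0}$, $\sigma=0$, and the nonzero eigenvalues of $\bS$ are equal, then $\E[\gamma]=\|\bw\|^2x_{N_e}$. Hence, the bound for orthogonal AN cannot be improved by any constant factor.

\subsection{Null-Space Method}
For $\sigma=0$, $\ell_m>0$, and $0\le\theta<M$, let $\xi(\theta)\ge0$ solve $\sum_m\ell_m\xi/(1+\ell_m\xi)=\theta$. In the simplified model, this equation is quadratic, and
\begin{equation}\label{xi}
\xi(\theta)=\frac{2\theta}{d+\sqrt{d^2+4\rho\theta(M-\theta)}},\qquad d=a-(1+\rho)\theta .
\end{equation}

\textit{Corollary 1:} For the $\mathcal N$-method in the simplified model, every $N_t$, and $\alpha<M\bb$,
\begin{equation}\label{null}
\log_2\Big(1+\frac{\xi(\theta-1/L)}{\eta}\Big)\le C^{\rm eve}\le\log_2\Big(1+\frac{\xi(\theta)}{\eta}\Big).
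\end{equation}
If moreover $\theta<a^2/c$, then
\begin{equation}\label{old}
\xi(\theta)\le\frac{\theta}{a-c\theta/a},
\end{equation}
with equality only for $M=1$ or $\rho=1$.
\begin{proof}
We have $\bS\bw={\bf 0}$ and $qx_n=\xi(n/L)$, so (\ref{null}) follows from Theorem 1. Jensen's inequality with weights $\ell_m/a$ gives $\theta\ge a\xi/(1+c\xi/a)$, strictly unless all $\ell_m$ are equal. This is (\ref{old}).
\end{proof}

Inserting (\ref{old}) in (\ref{null}) gives exactly the bound of \cite[Theorem 2]{zhu}, which therefore holds at every finite size for the $\mathcal N$-method. The two sides of (\ref{null}) differ by $O(1/N_t)$, and they cover the range $a^2/c\le\theta<M$ that is excluded in \cite{zhu}. For $\theta>M$, the eavesdropper can null all AN and $C^{\rm eve}=\infty$.

\subsection{Random Method}
For the $\mathcal R$-method, (\ref{sandwich}) holds for each realization of the $\bV_m$. Averaging over them gives the following limit.

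\textit{Theorem 2:} Let $\sigma=0$, $0<\ell_m\le1$, and $\alpha<M\bb$. Let $(y,t_1,\ldots,t_M)$ be the positive solution of
\begin{equation}\label{rand}
\frac{t_m(1+t_m)}{1+\beta t_m}=\ell_my\quad(1\le m\le M),\qquad\sum_m\frac{t_m}{1+t_m}=\theta .
\end{equation}
For the $\mathcal R$-method, the eavesdropper's ergodic capacity tends to $\log_2(1+t_1/\eta)$ as $N_t\to\infty$. Moreover, $t_1\le\xi(\theta)$, strictly unless all $\ell_m=1$.
\begin{proof}
See Appendix B.
\end{proof}

\textit{Remark 2:} Together with (\ref{old}), this proves the asymptotic bound of \cite[Theorem 2]{zhu} for the $\mathcal R$-method too. It also shows that the two methods have different limits when $M>1$ and $\rho<1$, contrary to \cite[Theorem 1]{zhu}. The reason is that a number of random vectors proportional to $N_t$ does not behave like an orthonormal family orthogonal to $\bw_{1k}$.

\section{Ergodic Secrecy Capacity}
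In this section, we allow the local BS to use any code for the MT and determine the best secrecy rate as $N_t\to\infty$.

\subsection{The Wiretap Channel of the MT}
Let all $\bV_m$ be given by the $\mathcal N$-method. We replace $\sqrt p\,\bw_{1k}s_{1k}+\sqrt q\,\bV_1\bz_1$ by $\bw_{1k}s+\bV_1\bz$, where $(s,\bz)\in\mathbb C\times\mathbb C^L$ is now a free input. All other signals remain i.i.d.\ Gaussian and are unknown to the encoder. The fading is i.i.d.\ across channel uses.

After a phase rotation, the MT receives
\begin{equation}\label{mt}
y=\sqrt{N_tA}\,s+\sqrt B\,n+\sqrt{1-\lambda}\,\|\bz\|\,n' ,
\end{equation}
where $A=|\bh_1\bw_{1k}|^2/N_t$ and
\[
B=1+p\sum_{(m,j)\ne(1,k)}l_m|\bh_m\bw_{mj}|^2+q\sum_{m>1}l_m\|\bh_m\bV_m\|^2 .
\]
The last term of (\ref{mt}) is the leakage ${\bf e}_1\bV_1\bz$. Let the state $\Omega$ consist of the estimates at BS $1$, the gain $\bh_1\bw_{1k}$, and $B$. Since $\bV_1^H\bw_{1j}={\bf 0}$ for all $j$, the vector ${\bf e}_1\bV_1$ is independent of $\Omega$. Hence, $n$ and $n'$ are independent $\CN(0,1)$ variables, independent of the state and the input. By the law of large numbers, in probability,
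\begin{equation}\label{Binf}
A\to\lambda,\qquad B\to B_\infty=1+a\phi P+(a-1-\lambda')Q_0+\lambda'S_0 ,
\end{equation}
and $\E[A]\to\lambda$. The term $\lambda'S_0$ is the coherent interference caused by pilot reuse. The term $-\lambda'Q_0$, absent in \cite{zhu}, arises because $\hat\bh_m\bV_m={\bf 0}$.

After removing the other data signals, the eavesdropper has
\begin{equation}\label{eve}
{\bf y}_e=\bg s+\bG_1\bz+{\bf n}_e,\qquad{\bf n}_e\sim\CN({\bf 0},\bX_0),\qquad\bX_0=\sigma^2\bI+q\sum_{m>1}\ell_m\bG_m\bG_m^H .
\end{equation}
Here, $\bg=\bH_1\bw_{1k}$ and $\bG_m=\bH_m\bV_m$ are independent, standard, and independent of $\Omega$. We write $\mathcal E$ for everything the eavesdropper knows in one channel use, which includes $\Omega$, $\bg$, the $\bG_m$, and ${\bf y}_e$.

A code of length $T$ maps a uniform message $W$ and the states $\Omega^T$, possibly at random, to $(s^T,\bz^T)$, subject to
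\begin{equation}\label{power}
\frac1T\sum_t\E|s_t|^2\le p,\qquad\frac1T\sum_t\E\|\bz_t\|^2\le Q_0 .
\end{equation}
The MT decodes from $(y^T,\Omega^T)$. The secrecy capacity $C^{\rm sec}$ is the supremum of the rates for which the error probability and $I(W;\mathcal E^T)/T$ can be made to vanish as $T\to\infty$.

\subsection{Secrecy Capacity in the Large-System Limit}
For a local AN power $Q\ge0$, let
\[
\psi(v,Q)=\frac{\sigma^2}{v}+\frac{Q}{v+Q/\bb}+\sum_{m>1}\frac{\ell_mQ_0}{v+\ell_mQ_0/\bb}.
\]
The effective noise levels of the MT and the eavesdropper are
\[
u(Q)=\frac{B_\infty+(1-\lambda)Q}{\lambda},\qquad v(Q)=\inf\{v>0:\psi(v,Q)\le\alpha\}.
\]
Let $F(S,Q)=\log_2\frac{1+S/u(Q)}{1+S/v(Q)}$ if $v(Q)>u(Q)$, and $F(S,Q)=0$ otherwise. Constant-power Gaussian signaling achieves $F(S_0,Q_0)$ in the limit.

\textit{Theorem 3:} For perfect training and for pilot contamination, and for all $\alpha>0$, $\beta\in(0,1)$, $\ell_m\ge0$, and $\sigma\ge0$,
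\begin{equation}\label{cap}
\lim_{N_t\to\infty}C^{\rm sec}=\overline F(S_0,Q_0):=\sup\big\{\E[F(S,Q)]:\ \E[S]\le S_0,\ \E[Q]\le Q_0\big\},
\end{equation}
where the supremum is over nonnegative random variables $(S,Q)$. The limit is achieved by time sharing between schemes with Gaussian data and independent white Gaussian AN.
\begin{proof}
See Appendix C.
\end{proof}

Thus, neither non-Gaussian AN, nor AN that depends on the message, nor information carried by $\bz$ increases the limit. Time sharing is needed only at low rates, as the next result shows.

\textit{Corollary 2:} Assume perfect training, and let $\gamma_k=\phi/[\beta(b+\phi)]$ be the limiting SINR of the MT. If $F(S_0,Q_0)\ge\frac{\gamma_k}{1+\gamma_k}\log_2e$, then $\overline F(S_0,Q_0)=F(S_0,Q_0)$. In particular, the constant-power scheme of \cite{zhu} achieves the limit (\ref{cap}) whenever its rate is at least one nat.

With one cell and one user, the input is not restricted at all, and we obtain the capacity of the fast-fading channel of \cite{khisti} at a fixed total power.

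\textit{Corollary 3:} Let $M=K=1$, assume perfect training, and replace (\ref{power}) by an average total power constraint $P$. As $N_t\to\infty$ with $N_e/N_t\to\alpha>0$,
\[
C^{\rm sec}\to\sup\big\{\E\big[[\log_2v(Q)]^+\big]:\ \E[Q]\le P\big\},
\]
where $v(Q)$ is evaluated at $\bb=1$. For $\sigma=0$ and $\alpha<1$, put $v_0=P(1-\alpha)/\alpha$. The limit is then $\log_2v_0$ if $v_0\ge e$, and $(v_0/e)\log_2e$ otherwise.
\begin{proof}
Both corollaries are proved in Appendix D.
\end{proof}

\subsection{Impact of System Parameters}
\textbf{Impact of $\alpha$:} We have $v(Q)>u(Q)$ if and only if $\alpha<\psi(u(Q),Q)$. Any $Q$ can be used for a small enough fraction of the time. Hence, the limit (\ref{cap}) is positive if and only if
\begin{equation}\label{thr}
\alpha<\sup_{Q\ge0}\psi(u(Q),Q),
\end{equation}
whereas the constant-power rate is positive if and only if $\alpha<\psi(u(Q_0),Q_0)$.

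\textbf{Impact of $\phi$:} In the simplified model, the constant-power threshold decreases in $\phi$. Its supremum, approached as $\phi\to0$, is
\begin{equation}\label{asec}
\alpha_{\rm sec}=\bb\left[\frac1{1+\bb b'}+\frac{(M-1)\rho}{\rho+\bb b'}\right],
\end{equation}
where $b'=b$ for perfect training and $b'=(b+1-c\lambda)/\lambda$ for pilot contamination. For perfect training, $u$ does not depend on $Q$, so the supremum in (\ref{thr}) is approached as $Q\to\infty$. Letting $\phi\to0$ gives the threshold over all codes,
\begin{equation}\label{astar}
\alpha^*=\bb\left[1+\frac{(M-1)\rho}{\rho+\bb b}\right].
\end{equation}

\textbf{Impact of $M$:} For perfect training, $b>(M-1)\rho$ gives $\alpha_{\rm sec}<\alpha^*<2-1/M$. Both thresholds tend to $2-1/M$ as $\beta\to0$, $\rho\to0$, and $P\rho\to\infty$. In \cite{zhu}, the threshold $a^2\bb/(ab\bb+c)\le4/3$ was found, and its distance from the value $2$ of \cite{khisti} was attributed to matched filtering. By (\ref{asec}), the ceiling $4/3$ comes from the Wishart approximation. In the same limit, $a^2/c\to1$. So for $M>1$, secrecy is possible for values of $\alpha$ at which that approximation does not apply, contrary to what is suggested in \cite{zhu2}.

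\section{Numerical Examples}
We evaluate the formulas above in the simplified model with $M=7$, $\rho=0.1$, $\beta=0.1$, and $P=20$ dB. The table lists the eavesdropper's limiting SINR multiplied by $\eta$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\alpha$ & 0.45 & 0.9 & 1.8 & 2.7\\ \hline
Bound of \cite{zhu} & 0.39 & 1.07 & 7.27 & not applicable\\
$\mathcal N$-method, (\ref{xi}) & 0.38 & 0.94 & 2.69 & 5.59\\
$\mathcal R$-method, (\ref{rand}) & 0.34 & 0.73 & 1.65 & 2.97\\ \hline
\end{tabular}
\end{center}
For perfect training, the threshold of \cite{zhu} is $1.19$, while $\alpha_{\rm sec}=1.41$ and $\alpha^*=1.73$. For $\alpha=0.18$ and $\phi=0.5$, we get $F(S_0,Q_0)=1.31$ bits. Corollary 2 requires only $1.18$ bits, so this rate is the limiting secrecy capacity.

\section{Conclusions}
We bounded the eavesdropper's ergodic capacity from both sides for every linear precoder and every system size. This proves and sharpens the bound of \cite{zhu}. We also determined the limiting secrecy capacity of a user and the exact number of eavesdropper antennas per BS antenna that can be tolerated. The capacity result assumes memoryless fading and keeps the signals of the other users fixed. Joint encoding across users, long coherence intervals, and the secrecy capacity at finite $N_t$ are not settled here.

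\section*{Appendix}
\subsection{Proof of Theorem 1}
For weights $\mu_1,\ldots,\mu_J>0$, let $T_1,\ldots,T_J$ be independent with
\[
\Pr\{T_j\le x\}=p_j(x):=\frac{\mu_jx}{1+\mu_jx}.
\]
Let $Z(x)=\#\{j:T_j\le x\}$, and let $\Gamma_n$ be the $n$th smallest $T_j$, with $\Gamma_n=\infty$ for $n>J$. Write $e_i$ for the elementary symmetric polynomials of the weights. Gao, Smith, and Clark \cite{gao} proved that, for independent standard $\bg_0,\ldots,\bg_J\in\mathbb C^n$,
\begin{equation}\label{gsc}
\Pr\Big\{\sup_{\bff}\frac{|\bff^H\bg_0|^2}{\sum_{j\ge1}\mu_j|\bff^H\bg_j|^2}>x\Big\}=\frac{\sum_{i=0}^{n-1}e_ix^i}{\prod_j(1+\mu_jx)} .
\end{equation}
For $J<n$, both sides equal one. The right side is $\Pr\{Z(x)\le n-1\}=\Pr\{\Gamma_n>x\}$.

\textit{Lemma 1:} Let $x_n$ be defined from $D(x)=\sum_jp_j(x)$. Then $\E[\Gamma_n]\le x_n$ and $\E[1/\Gamma_n]\le1/x_{n-1}$.
\begin{proof}
For the first claim we may assume $n<J$. Let
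\[
g(x)=\Pr\{Z(x)=n\}=\frac{e_nx^n}{\prod_j(1+\mu_jx)} .
\]
Then $g(0)=g(\infty)=0$ and $g'(x)=g(x)(n-D(x))/x$. The probabilities $\pi_j=\Pr\{T_j\le x\mid Z(x)=n\}$ do not depend on $x$, and they sum to $n$. Since $p_j'(x)=p_j(x)(1-p_j(x))/x$, the density of $\Gamma_n$ is
\begin{equation}\label{dens}
\frac{g(x)}{x}\sum_j\pi_j(1-p_j(x)).
\end{equation}
It is $O(x^{-3})$ at infinity, so the integrals below converge.

Write $p_j=p_j(x_n)$, so that $\sum_jp_j=n$. Let $Z=Z(x_n)$, and let $Z_{-i}$ and $Z_{-ij}$ be this count with the indicated indices omitted. Put
\[
r_j=\pi_j/p_j=\Pr\{Z_{-j}=n-1\}/\Pr\{Z=n\}.
\]
We claim that
\begin{equation}\label{up}
\mu_i\ge\mu_j\quad\Longrightarrow\quad r_i\ge\min\{r_j,1\}.
\end{equation}
For $i\ne j$, let $z_0,z_1,z_2$ be the probabilities that $Z_{-ij}$ equals $n-2,n-1,n$, respectively. The difference $r_i-r_j$ is a positive multiple of $(p_i-p_j)(z_1-z_0)$, so (\ref{up}) holds if $z_1\ge z_0$. If $z_1<z_0$, Newton's inequality $z_0z_2\le z_1^2$ gives $z_2\le z_1$. Then
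\[
\Pr\{Z_{-i}=n\}=p_jz_1+(1-p_j)z_2\le p_jz_0+(1-p_j)z_1=\Pr\{Z_{-i}=n-1\}.
\]
As $\Pr\{Z=n\}$ is a convex combination of the two sides, $r_i\ge1$. This proves (\ref{up}).

By (\ref{up}), for every $\kappa\le1$, the numbers $\pi_j-\kappa p_j$ are negative for $\mu_j$ below some level $\mu^*$ and nonnegative for the remaining $j$. If numbers $d_j$ have this sign pattern and sum to zero, then for every nonincreasing $\varphi$,
\begin{equation}\label{cross}
\sum_jd_j\varphi(\mu_j)=\sum_jd_j\big(\varphi(\mu_j)-\varphi(\mu^*)\big)\le0 .
\end{equation}
The reverse inequality holds for nondecreasing $\varphi$. Taking $d_j=\pi_j-p_j$ and $\varphi(\mu)=1/(1+\mu x_n)$ shows that
\[
\kappa:=\frac{\sum_j\pi_j(1-p_j)}{\sum_jp_j(1-p_j)}\le1 .
\]
We may therefore apply (\ref{cross}) again, with $d_j=(\pi_j-\kappa p_j)(1-p_j)$ and $\varphi(\mu)=(1+\mu x_n)/(1+\mu x)$. This $\varphi$ is nonincreasing for $x\ge x_n$ and nondecreasing for $x\le x_n$. Hence, for all $x>0$,
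\[
(x-x_n)\sum_j\pi_j(1-p_j(x))\le\kappa(x-x_n)\sum_jp_j(1-p_j(x))=\kappa x_n(D(x)-n),
\]
where we used $(x-x_n)p_j(1-p_j(x))=x_n(p_j(x)-p_j)$. Multiplying by $g(x)/x$ and integrating, (\ref{dens}) yields
\[
\E[\Gamma_n]-x_n\le-\kappa x_n\int_0^\infty g'(x)\,dx=0 .
\]
For equal weights, $\pi_j=p_j$ and equality holds, which proves Remark 1.

The second claim is trivial unless $2\le n\le J$. The variables $1/T_j$ have the same form of distribution with weights $1/\mu_j$, and $1/\Gamma_n$ is the $(J-n+1)$th smallest of them. The root of the corresponding equation $J-D(1/y)=J-n+1$ is $y=1/x_{n-1}$. So the first claim implies the second.
\end{proof}

Now let $\sigma=0$ and $n=N_e$, and take the nonzero eigenvalues of $\bS$ as weights. If $\bS\bw={\bf 0}$, then $\bH\bw$ is independent of $\bH\bS\bH^H$. By (\ref{gsc}), $\gamma$ is distributed as $\|\bw\|^2\Gamma_n$, and Lemma 1 applies.

For general $\bw$, fix $y>0$ and set $\boldsymbol\Lambda=\bS-\bw\bw^H/\Psi(y)$. We have $\gamma>\Psi(y)$ if and only if $\bH\boldsymbol\Lambda\bH^H$ has a negative eigenvalue. Since $\Psi(y)=\bw^H(\bS+\bI/y)^{-1}\bw$, the matrix $\boldsymbol\Lambda+\bI/y$ is singular, so $-1/y$ is an eigenvalue of $\boldsymbol\Lambda$. Let $\mu_1\ge\dots\ge\mu_N\ge0$ be all eigenvalues of $\bS$. By interlacing, the other eigenvalues of $\boldsymbol\Lambda$ satisfy $\mu_j\ge\mu'_j\ge\mu_{j+1}$ for $j<N$. Unitary invariance of $\bH$ and (\ref{gsc}) give
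\[
\Pr\{\gamma>\Psi(y)\}=\Pr\{Z'(y)\le n-1\},
\]
where $Z'$ is the count for the nonzero $\mu_j'$. By interlacing, $Z'(y)$ lies stochastically between $Z(y)-1$ and $Z(y)$. Thus,
\[
\Pr\{\Gamma_n>y\}\le\Pr\{\gamma>\Psi(y)\}\le\Pr\{\Gamma_{n+1}>y\}.
\]
The function $\Psi$ is continuous and strictly increasing, with $\Psi(0)=0$. Also $\gamma\le\Psi(\infty)$, by the Cauchy--Schwarz inequality. Therefore, $\gamma$ lies stochastically between $\Psi(\Gamma_n)$ and $\Psi(\Gamma_{n+1})$.

Diagonalizing $\bS$ shows that $\Psi$ is concave. The function
\[
t\mapsto1/\Psi(1/t)=\min\{\bff^H(\bS+t\bI)\bff:\ \bff^H\bw=1\}
\]
is concave and increasing as well. Jensen's inequality and Lemma 1 give both moment bounds.

For $\sigma>0$, append the block $(\sigma^2/J)\bI_J$ to $\bS$, pad $\bw$ with zeros, and apply the noiseless result. As $J\to\infty$, the SINR converges almost surely to $\gamma$, the roots $x_n$ converge to those for noise variance $\sigma^2$, and $\Psi$ is unchanged. Fatou's lemma gives the moment bounds. Finally, (\ref{sandwich}) follows because $\log_2(1+t)$ is concave and increasing, and $\log_2(1+1/t)$ is convex and decreasing.

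\subsection{Proof of Theorem 2}
The function $h(t)=t(1+t)/(1+\beta t)$ is an increasing bijection of $[0,\infty)$, so (\ref{rand}) has a unique solution. By the Marchenko--Pastur theorem for independent vectors uniform on the sphere \cite{mp}, for $x>0$,
\[
N_t^{-1}\tr(\bI+x\bV_m\bV_m^H)^{-1}\to\nu,\qquad\text{where}\quad1-\nu=\bb\,\frac{x\nu}{1+x\nu},
\]
in probability. Equivalently, $x\nu=h^{-1}(x)$. The quadratic form $\bw_{1k}^H(\bI+x\bV_1\bV_1^H)^{-1}\bw_{1k}$ has the same limit, because $\bV_1$ is rotation invariant and independent of $\bw_{1k}$. Thus, in probability,
\[
\frac{D(x/q)}{N_t}\to\bb\sum_m\frac{h^{-1}(\ell_mx)}{1+h^{-1}(\ell_mx)},\qquad\Psi(x/q)\to\frac{h^{-1}(x)}{\eta}.
\]
These limits are continuous and strictly increasing in $x$. By monotonicity, $qx_{N_e\pm1}\to y$ and $\Psi(x_{N_e\pm1})\to t_1/\eta$ in probability.

To pass to expectations, note that $\Psi(x)\le px$ and $ML-D(x)\le x^{-1}\sum_j\mu_j^{-1}$, where the sum is over the $ML$ nonzero eigenvalues of $\bS$. The squared distance from a column of $\bV_m$ to the span of the others has the ${\rm Beta}(K+1,L-1)$ law. Hence, $\E[\tr(\bV_m^H\bV_m)^{-1}]=L(N_t-1)/K$, and for large $N_t$,
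\[
\E[\Psi(x_{N_e+1})]\le\frac{L(N_t-1)\sum_m\ell_m^{-1}}{\eta K(ML-N_e-1)}=O(1).
\]
Both sides of (\ref{sandwich}) are therefore uniformly integrable, which proves the limit.

Finally, $h(t)/t$ is strictly increasing. If $\ell_m<1$, then $t_m<t_1$, and so $t_m=\ell_mh(t_1)\,t_m/h(t_m)>\ell_mt_1$. It follows that $\theta\ge\sum_m\ell_mt_1/(1+\ell_mt_1)$, i.e., $t_1\le\xi(\theta)$, strictly unless all $\ell_m=1$.

\subsection{Proof of Theorem 3}
From here on, rates are in nats. For $Q\ge0$, let
\begin{equation}\label{Theta}
\Theta(Q)=N_t\min\Big\{\bff^H\Big(\bX_0+\frac QL\bG_1\bG_1^H\Big)\bff:\ \bff^H\bg=1\Big\}.
\end{equation}

\textit{Lemma 2:} The function $v(Q)$ is continuous, nondecreasing, and concave. Moreover, uniformly in $Q\ge0$ as $N_t\to\infty$,
\[
\E[\Theta(Q)]\le C(1+Q),\qquad\E|\Theta(Q)-v(Q)|\le o(1)(1+Q),
\]
where $C$ is a constant.
\begin{proof}
Regard $v$ as a function of $\alpha>0$, $\bb\in(0,1]$, and ${\bf k}=(\sigma^2,Q,\ell_2Q_0,\ldots,\ell_MQ_0)$. It is nondecreasing and homogeneous of degree one in ${\bf k}$, and at most $\|{\bf k}\|_1/\alpha$. It is jointly continuous, because $\psi$ is jointly continuous, and strictly decreasing in $v$ for ${\bf k}\ne{\bf 0}$. The function $v\psi(v,Q)$ is jointly concave in $(v,Q)$, so the set $\{(v,Q):0\le v\le v(Q)\}$ is convex. Hence, $v(Q)$ is concave.

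Let $v^-\ge v$ be the value for $\alpha-1/N_t$. Homogeneity and uniform continuity on $\|{\bf k}\|_1=1$ give $v^--v\le o(1)(1+Q)$. Here $D(N_t/v)=N_t\psi(v,Q)$, so Theorem 1 gives
\[
\E[\Theta]\le v^-,\qquad\E[1/\Theta]\le1/v .
\]
If $v>0$, then $\E[(\Theta-v)^2/\Theta]\le v^--v$, and the Cauchy--Schwarz inequality yields $\E|\Theta-v|\le\sqrt{v^-(v^--v)}$. The last inequality also holds for $v=0$.
\end{proof}

\textit{Lemma 3:} Let $\zeta_t$ be i.i.d.\ $\CN(0,\epsilon)$ and independent of $(W,\mathcal C,Y^T,\Delta^T)$, where $\mathcal C$ is arbitrary and $\frac1T\sum_t\E|\Delta_t|^2\le\delta$. Then
\[
I(W;\mathcal C,(Y+\Delta+\zeta)^T)\le I(W;\mathcal C,Y^T)+T\ln(1+\delta/\epsilon).
\]
\begin{proof}
By the chain rule, the difference of the two mutual informations is at most $I(W;(\Delta+\zeta)^T|\mathcal C,Y^T)\le I(\Delta^T;(\Delta+\zeta)^T)$. The Gaussian channel capacity bounds the last term.
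\end{proof}

\textbf{Achievability:} Let $s\sim\CN(0,S/N_t)$ and $\bz\sim\CN({\bf 0},(Q/L)\bI)$ be independent, with $v(Q)>u(Q)$. The rate $I(s;y,\Omega)-I(s;\mathcal E)$ is achievable \cite{ck}. The linear estimation bound gives
\[
I(s;y,\Omega)\ge\E\ln\Big(1+\frac{SA}{B+(1-\lambda)Q}\Big),
\]
whose lower limit is at least $\ln(1+S/u(Q))$ by (\ref{Binf}) and Fatou's lemma. By Theorem 1, $I(s;\mathcal E)\le\ln(1+S/v(Q))$. So $F(S,Q)$ is achievable in the limit. By Carath\'eodory's theorem, finitely supported $(S,Q)$ suffice in (\ref{cap}), and time sharing achieves $\overline F(S_0,Q_0)$.

\textbf{Converse:} Fix $\epsilon,\delta\in(0,1/2)$ and a code. Write $\langle\cdot\rangle=\frac1T\sum_t\E[\cdot]$, and drop the index $t$ where possible. Terms $o(1)$ vanish as $N_t\to\infty$, uniformly in the code and in $T$. Note that $\bg_t$ and the $\bG_{m,t}$ are independent of $(W,\Omega^T,s^T,\bz^T)$.

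\textit{Step 1: Revealing the AN power.} Let $c_0=\sigma^2+Q_0\sum_{m>1}\ell_m$, and let $\boldsymbol\Pi$ project onto the orthogonal complement of $\bg$. The eavesdropper can compute
\[
\hat r=\Big(\big[\|\boldsymbol\Pi{\bf y}_e\|^2/(N_e-1)-c_0\big]^+\Big)^{1/2}.
\]
Given $\bg$ and all transmitted symbols, $\boldsymbol\Pi{\bf y}_e$ has $N_e-1$ i.i.d.\ Gaussian coordinates of variance $\|\bz\|^2+c_1$, where $c_1=\sigma^2+q\sum_{m>1}\ell_m\|\bz_m\|^2$. We have $\E[c_1]=c_0$ and $\E|c_1-c_0|\le c_0/\sqrt L$. Since $(\hat r-\|\bz\|)^2\le|\hat r^2-\|\bz\|^2|$,
\[
\langle(\hat r-\|\bz\|)^2\rangle\le\frac{Q_0+c_0}{\sqrt{N_e-1}}+\frac{c_0}{\sqrt L}=o(1).
\]
Let $r=\big|\|\bz\|+\zeta\big|$ with independent $\zeta\sim\CN(0,\delta)$. Then $\langle(r-\|\bz\|)^2\rangle\le\delta$ and $\langle r^2\rangle\le Q_0+\delta$. Lemma 3 with $Y=\hat r$ and $\Delta=\|\bz\|-\hat r$ gives
\begin{equation}\label{s1}
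I(W;\mathcal E^T,r^T)\le I(W;\mathcal E^T)+T\,o(1).
\end{equation}

\textit{Step 2: A Gaussian channel for the eavesdropper.} Let $\bff$ be the minimizer of least norm in (\ref{Theta}) for $Q=r^2+\epsilon$. It depends on $\bG_1$ only through $\bG_1\bG_1^H$. Let $\mathcal F$ be generated by $W$ and, for all $t$, by $\Omega_t$, $s_t$, $\bz_t$, $r_t$, $\bg_t$, $\bG_{1,t}\bG_{1,t}^H$, and $\bG_{m,t}$ for $m>1$.

Multiplying $\bG_{1,t}$ on the right by a unitary matrix changes neither its law nor these variables. Hence, given $\mathcal F$, the vectors $\bG_{1,t}^H\bff_t$ are independent and uniformly distributed on spheres with $\mathcal F$-measurable radii. We can thus write
\[
\sqrt{N_t}\,\bff^H\bG_1\bz=\kappa\|\bz\|\omega,\qquad\kappa^2=N_t\|\bG_1^H\bff\|^2/L ,
\]
where the $\omega_t$ are i.i.d., independent of $\mathcal F$, and distributed as $\sqrt L$ times a coordinate of a uniform unit vector in $\mathbb C^L$. If $\kappa\|\bz\|=0$, we draw $\omega$ independently.

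Let $\chi\ge0$ be independent with $L\chi^2\sim{\rm Gamma}(L,1)$. Then $\chi\omega\sim\CN(0,1)$ and $\E(\chi-1)^2\le\E(\chi^2-1)^2=1/L$. For $\Delta=\kappa(r\chi-\|\bz\|)\omega$, this gives
\[
\E[|\Delta|^2\mid\mathcal F]\le2\kappa^2\big(r^2/L+(r-\|\bz\|)^2\big).
\]
Since $(r^2+\epsilon)\kappa^2\le\Theta(r^2+\epsilon)$, Lemma 2 yields $\E[\kappa^2\mid\bz,r]\le2C/\epsilon$. Therefore, $\langle|\Delta|^2\rangle\le4C\delta/\epsilon+o(1)$.

With independent $\zeta'\sim\CN(0,\epsilon)$, define $\tilde e=\sqrt{N_t}\,\bff^H{\bf y}_e+\Delta+\zeta'$. Given $\mathcal F$, the differences $\tilde e_t-\sqrt{N_t}s_t$ are independent $\CN(0,V_t)$ variables, where
\[
V=\kappa^2r^2+N_t\bff^H\bX_0\bff+\epsilon\le\Theta(r^2+\epsilon)+\epsilon .
\]
The collection $\mathcal C=(\Omega^T,r^T,V^T)$ is $\mathcal F$-measurable and is a function of $(\mathcal E^T,r^T)$. By Lemma 3 and (\ref{s1}),
\begin{equation}\label{s2}
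I(W;\mathcal C,\tilde e^T)\le I(W;\mathcal E^T)+T\big[\ln(1+4C\delta/\epsilon^2)+o(1)\big].
\end{equation}

\textit{Step 3: A Gaussian channel for the MT.} As $B\ge1$, we can split $\sqrt B\,n=\sqrt{B-\epsilon}\,n''+\zeta''$ with independent $n''\sim\CN(0,1)$ and $\zeta''\sim\CN(0,\epsilon)$. Define $\tilde y$ by
\[
y=\sqrt A\,\tilde y+\sqrt{1-\lambda}\,(\|\bz\|-r)n'+\zeta'' .
\]
Given $(W,s^T,\mathcal C)$, the differences $\tilde y_t-\sqrt{N_t}s_t$ are independent $\CN(0,U_t)$ variables, with $U=(B-\epsilon+(1-\lambda)r^2)/A$. By Lemma 3,
\begin{equation}\label{s3}
I(W;\Omega^T,y^T)\le I(W;\mathcal C,\tilde y^T)+T\ln(1+\delta/\epsilon).
\end{equation}

\textit{Step 4: The scalar wiretap bound.} Let $\Phi(S,U,V)=\ln\frac{1+S/U}{1+S/V}$ for $V>U$, and $\Phi=0$ otherwise. Put $S_t=N_t\E[|s_t|^2\mid\mathcal C]$. Neither $I(W;\tilde y^T|\mathcal C)$ nor $I(W;\tilde e^T|\mathcal C)$ depends on how the two noise sequences are coupled. We may therefore assume, for each $t$, that the noisier output equals the other output plus independent Gaussian noise. Then, as in \cite{lych},
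\begin{align}
I(W;\tilde y^T|\mathcal C)-I(W;\tilde e^T|\mathcal C)&\le I(s^T;\tilde y^T|\tilde e^T,\mathcal C)\nonumber\\
&\le\sum_tI(s_t;\tilde y_t|\tilde e_t,\mathcal C)\le T\langle\Phi(S,U,V)\rangle .\label{s4}
\end{align}
For the last inequality, fix $\mathcal C$. A term vanishes if $V\le U$. Otherwise, $\tilde y$ can be estimated linearly from $\tilde e$ with mean-square error $(S+U)(V-U)/(S+V)$, while given $(\tilde e,s)$ it is Gaussian with variance $U(V-U)/V$. The logarithm of the ratio is $\Phi$.

\textit{Step 5: Passing to the limit.} Where $\Phi>0$, we have $-1\le\partial\Phi/\partial\ln U\le0$ and $0\le\partial\Phi/\partial V\le1/U$. Since $u\ge1$, it follows that
\[
\Phi(S,U,V)\le F(S,r^2)+\big[\ln(u(r^2)/U)\big]^++\big[V-v(r^2)\big]^+ .
\]
We have $u(r^2)/U\le(A/\lambda)\max\{1,B_\infty/(B-\epsilon)\}$. By (\ref{Binf}), $\E[A]\to\lambda$, and $B\ge1$, the second term averages to at most $-\ln(1-\epsilon)+o(1)$. By Lemma 2 and the concavity of $v$, the third term averages to at most $v(\epsilon)-v(0)+\epsilon+o(1)$. By (\ref{power}) and the definition of $\overline F$,
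\begin{equation}\label{s5}
\langle F(S,r^2)\rangle\le\overline F(S_0,Q_0+\delta).
\end{equation}
Fano's inequality and the secrecy condition bound every achievable rate by the lower limit of $\frac1T[I(W;\Omega^T,y^T)-I(W;\mathcal E^T)]$ as $T\to\infty$. Combining (\ref{s2})--(\ref{s5}) gives
\begin{align*}
\limsup_{N_t\to\infty}C^{\rm sec}\le{}&\overline F(S_0,Q_0+\delta)+\ln(1+\delta/\epsilon)+\ln(1+4C\delta/\epsilon^2)\\
&-\ln(1-\epsilon)+v(\epsilon)-v(0)+\epsilon .
\end{align*}
The function $\overline F$ is concave and at most $\ln(1+S_0)$, so it is continuous in its second argument at $Q_0>0$. Letting $\delta\to0$ and then $\epsilon\to0$ completes the proof.

\subsection{Proofs of Corollaries 2 and 3}
For Corollary 2, $u=P(b+\phi)$ is constant and $\gamma_k=S_0/u$. Write $\Phi(S,v)=\Phi(S,u,v)$ and $v_1=v(Q_0)$. By hypothesis, $\Phi(S_0,v_1)\ge S_0/(S_0+u)>0$. The tangent plane of $\Phi$ at $(S_0,v_1)$ is $\mathcal T(S,v)=\tau_0+\tau_1S+\tau_2v$, where
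\[
\tau_1=\frac1{S_0+u}-\frac1{S_0+v_1}>0,\quad\tau_2=\frac1{v_1}-\frac1{S_0+v_1}>0,\quad\tau_0=\Phi(S_0,v_1)-\frac{S_0}{S_0+u}\ge0 .
\]
Where $\Phi>0$, its Hessian is negative semidefinite exactly on the convex set $\mathcal D=\{2S(v-u)\ge u^2\}$. The hypothesis and $\Phi\le e^\Phi-1$ give
\[
\frac{S_0}{S_0+u}\le\frac{S_0(v_1-u)}{u(S_0+v_1)},
\]
i.e., $S_0(v_1-u)\ge uS_0+u^2$. So $(S_0,v_1)\in\mathcal D$, and $\Phi\le\mathcal T$ on $\mathcal D$.

Suppose that $\Phi-\mathcal T$ is positive somewhere on $[0,\infty)^2$. Since $\Phi\le\ln(1+S/u)$, it then attains a positive maximum. As $\mathcal T\ge0$, we have $\Phi>0$ at that point, so the point is interior and lies in $\mathcal D$. This is a contradiction. Thus, $\Phi\le\mathcal T$ everywhere. Since $v(\cdot)$ is concave and nondecreasing, every admissible $(S,Q)$ satisfies
\[
\E[F(S,Q)]\le\mathcal T(\E[S],\E[v(Q)])\le\mathcal T(S_0,v_1)=F(S_0,Q_0).
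\]

For Corollary 3, every input can be written as $\bw_{11}s+\bV_1\bz$, with $\langle\|\bz\|^2\rangle\le P$. We have $\lambda=B=u=1$. By the joint continuity shown in its proof, Lemma 2 remains valid when the antenna ratio only converges to $\alpha$ and $\bb\to1$. The converse in Appendix C uses the constraint on $s$ only in (\ref{s5}), where we now use $F(S,Q)\le[\ln v(Q)]^+$ instead. For achievability, a fixed $S$ costs power $S/N_t\to0$, and $F(S,Q)\to[\ln v(Q)]^+$ as $S\to\infty$. The claimed limit is concave in $P$, hence continuous for $P>0$, so this cost is negligible. Finally, for $\sigma=0$ and $\alpha<1$, we have $v(Q)=Q(1-\alpha)/\alpha$. The least concave majorant of $[\ln v]^+$ is $v/e$ on $[0,e]$ and $\ln v$ beyond, which gives the closed form.

\begin{thebibliography}{99}
\bibitem{wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, no. 8, 1975.
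\bibitem{ck} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, 1978.
\bibitem{negi} S. Goel and R. Negi, ``Guaranteeing secrecy using artificial noise,'' \emph{IEEE Trans. Wireless Commun.}, vol. 7, no. 6, 2008.
\bibitem{zhou} X. Zhou and M. R. McKay, ``Secure transmission with artificial noise over fading channels: Achievable rate and optimal power allocation,'' \emph{IEEE Trans. Veh. Technol.}, vol. 59, 2010.
\bibitem{liu} S. Liu, Y. Hong, and E. Viterbo, ``Artificial noise revisited,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 7, 2015.
\bibitem{zhu} J. Zhu, R. Schober, and V. K. Bhargava, ``Secure transmission in multi-cell massive MIMO systems,'' arXiv:1405.7161, 2014.
\bibitem{zhu2} J. Zhu, R. Schober, and V. K. Bhargava, ``Linear precoding of data and artificial noise in secure massive MIMO systems,'' arXiv:1505.00330, 2015.
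\bibitem{zhu3} J. Zhu, D. W. K. Ng, N. Wang, R. Schober, and V. K. Bhargava, ``Analysis and design of secure massive MIMO systems in the presence of hardware impairments,'' arXiv:1602.08534, 2016.
\bibitem{yang} D. Yang, J. Xu, W. Xu, B. Sheng, X. You, C. Yuen, and M. Di Renzo, ``Spatially correlated RIS-aided secure massive MIMO under CSI and hardware imperfections,'' arXiv:2404.05239, 2024.
\bibitem{gao} H. Gao, P. J. Smith, and M. V. Clark, ``Theoretical reliability of MMSE linear diversity combining in Rayleigh-fading additive interference channels,'' \emph{IEEE Trans. Commun.}, vol. 46, no. 5, 1998.
\bibitem{tse} D. N. C. Tse and S. V. Hanly, ``Linear multiuser receivers: Effective interference, effective bandwidth and user capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 2, 1999.
\bibitem{khisti} A. Khisti and G. W. Wornell, ``Secure transmission with multiple antennas I: The MISOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.
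\bibitem{lin} P.-H. Lin, S.-H. Lai, S.-C. Lin, and H.-J. Su, ``On secrecy rate of the generalized artificial-noise assisted secure beamforming for wiretap channels,'' arXiv:1202.5830, 2012.
\bibitem{linlin} S.-C. Lin and C.-L. Lin, ``On secrecy capacity of fast fading MIMOME wiretap channels with statistical CSIT,'' arXiv:1309.1516, 2013.
\bibitem{leroy} C. Leroy, T. Arbi, B. Geller, and O. Rioul, ``On the optimum secrecy outage probability and ergodic secrecy rate over wireless channels,'' arXiv:2604.22587, 2026.
\bibitem{litvak} A. E. Litvak and K. Tikhomirov, ``Estimates for order statistics in terms of quantiles,'' arXiv:1901.07398, 2019.
\bibitem{hajek} J. H\'ajek, ``Asymptotic theory of rejective sampling with varying probabilities from a finite population,'' \emph{Ann. Math. Statist.}, vol. 35, no. 4, 1964.
\bibitem{pw} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 7, 2016.
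\bibitem{lych} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 4, 1978.
\bibitem{li} Z. Li, R. Yates, and W. Trappe, ``Achieving secret communication for fast Rayleigh fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol. 9, no. 9, 2010.
\bibitem{mp} V. A. Marchenko and L. A. Pastur, ``Distribution of eigenvalues for some sets of random matrices,'' \emph{Math. USSR-Sb.}, vol. 1, no. 4, 1967.
\end{thebibliography}
\end{document}
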